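\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{0em}{\thmnumber{#2}. }
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cart}{\text{-cart}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Acyc}{Acyc}
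\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Posf}{Posf}
\DeclareMathOperator{\Dirpos}{Dirpos}
\DeclareMathOperator{\Invpos}{Invpos}

\title{Enlargement of fibered multiderivators by transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a simpler proof of H\"ormann's enlargement theorem, by which a fibered multiderivator extends uniquely along a nerve-like functor, for instance from posets to all small categories. The proof rests on the fact that a Cartesian object on the nerve carries exactly one descent datum over a certain comma category. We also recover H\"ormann's theorem that a bifibration of multi-model categories defines a left and right fibered multiderivator on all small categories.

\section{Introduction}

Let $\DD$ be a derivator that is known only on a class $\Dia'$ of diagrams. H\"ormann \cite{Hor17} showed that $\DD$ extends to a larger class $\Dia$ as soon as each $I\in\Dia$ has a suitable resolution $\pi_I:N(I)\to I$ with $N(I)\in\Dia'$. He proved this for fibered multiderivators $\DD\to\SSS$. Call such a morphism \emph{bifibered} if it satisfies (FDer0 left) and the unary part of (FDer0 right). The axioms are recalled in Section~\ref{SECN}. In this article we give a new proof of his main theorem:

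\begin{SATZ}[Theorem~\ref{MAIN}]
Suppose that $N:\Dia\to\Dia'$ satisfies the left (resp.\ right) axioms of \ref{AXIOMS} and that $\SSS$ has domain $\Dia$. Every bifibered left (resp.\ right) fibered multiderivator $\DD\to\SSS$ with domain $\Dia'$ has an enlargement of the same kind with domain $\Dia$. It is unique up to equivalence, and its fibers are
\[ \EE(I)_S=\DD(N(I))^{\pi_I\cart}_{\pi_I^*S}. \]
If $\Posf\subset\Dia'$ and the fibers of $\DD$ are right (resp.\ left) derivators on $\Posf$, then the fibers of $\EE$ have the same property.
\end{SATZ}

We also reprove its principal application, which generalizes a theorem of Cisinski \cite{Cis03}:

\begin{SATZ}[Theorem~\ref{MODEL}]
For a bifibration of multi-model categories $\mathcal D\to\mathcal S$, the localizations of the $\Fun(I,\mathcal D)$ at the point-wise weak equivalences are locally small. They form a left and right fibered multiderivator with domain $\Cat$.
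\end{SATZ}

There are two difficulties. The functor $N$ does not act on natural transformations, and Kan extensions in $\DD$ do not preserve Cartesian objects. In \cite{Hor17} they are overcome by a monad in a 2-category of correspondences and by a comparison of $N(I\times J)$ with $N(I)\times J$. The 2-cells of $\EE$ are then obtained by inverting this comparison for $J=\Delta_1$.

We need none of these constructions. A $\pi_I$-Cartesian object $X$ has a unique morphism
\[ \theta_X:\pr_1^*X\to\pr_2^*X \]
on the comma category $(\pi_I/\pi_I)$ that restricts to the identity on the diagonal. Its pull-backs, which we call \emph{transports}, are the 2-cells of $\EE$. A single equation (Proposition~\ref{KEY}) shows that they compose correctly, that $\EE$ has Kan extensions, and that Kan's formula holds. The agreement of the left and right enlargements becomes formal. For model categories, the pull-backs in several variables no longer have to be derived over arbitrary diagrams.

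The corollaries of \cite{Hor17} follow. In both, $\SSS$ has domain $\Cat$.

\begin{KOR}
A bifibered left (resp.\ right) fibered multiderivator with domain $\Invpos$ (resp.\ $\Dirpos$) has an enlargement of the same kind to $\Cat$, unique up to equivalence.
\end{KOR}
\begin{proof}
Use Theorem~\ref{MAIN} for $\Invpos\subset\Acyc$ and then for $\Acyc\subset\Cat$, with the functors of Proposition~\ref{NERVES}. The right case is the same with the dual functors.
\end{proof}

\begin{KOR}
A left and right fibered multiderivator with domain $\Pos$ has an enlargement to a left and right fibered multiderivator with domain $\Cat$, unique up to equivalence. In particular, this holds for ordinary derivators.
\end{KOR}
\begin{proof}
Use Proposition~\ref{LEFTRIGHT} for $\Pos\subset\Acyc$ and then for $\Acyc\subset\Cat$. The argument works for any diagram category in $\Pos$ containing $\Invpos$ and $\Dirpos$.
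\end{proof}

The statements, the axioms on $N$ and the formula for $\EE$ are H\"ormann's. So are the use of $(\pi_I/\pi_I)$ to project onto Cartesian objects, the reduction of (FDer5 left) to colimits, and the adjunction used at the end of Lemma~\ref{RIGHT}. Propositions~\ref{NERVES} and~\ref{FIBERWISE} follow his arguments, which go back to \cite{Cis03}. Describing point-wise Kan extensions by comma objects is due to Street \cite{Str74}, and the proof of Theorem~\ref{MODEL} adapts a method of Deligne \cite[\S2.4]{Del73}. According to \cite{Hor17}, a weaker result for stable derivators is in Willing's 1995 diploma thesis. Kaledin \cite{Kal24} develops a theory indexed by posets under different axioms.

No result of \cite{Hor17} is assumed. The proof of Theorem~\ref{MAIN} starts from the axioms. Theorem~\ref{MODEL} uses in addition the results of \cite{Hor15} on inverse and directed diagrams, as does the original proof. They are stated in \ref{FACTS}.

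\section{Universal morphisms and nerve-like functors}\label{SECN}

\begin{PAR}
A \emph{diagram category} is a full sub-2-category of $\Cat$ that contains $\emptyset$, the point $\cdot$ and $\Delta_1$, and is closed under finite coproducts, fibered products and comma categories. As in \cite{Hor15}, $\Inv$ consists of the categories with an identity-reflecting functor to $\mathbb N_0$, and $\Dir$ of their opposites. The posets among these form $\Invpos$ and $\Dirpos$, and the finite posets form $\Posf$.

The comma category $(u/v)$ has projections $\pr_1,\pr_2$ and a 2-cell $\mu:u\pr_1\Rightarrow v\pr_2$. The functor $\pr_2$ is an opfibration. Every functor to the point is called $p$. The other projection of a slice $(u/j)$ or $(j/u)$ is called $\iota$.

A \emph{pre-multiderivator} is a strict 2-functor from a diagram category to multicategories, contravariant in functors. We write $X(\nu):\alpha^*X\to\beta^*X$ for the effect of $\nu:\alpha\Rightarrow\beta$ on an object $X$. Let $\DD\to\SSS$ be a strict morphism of pre-multiderivators. We denote it by $X\mapsto|X|$ and write $\Hom_f$ for the multimorphisms over $f$. A morphism over an identity is \emph{vertical}. When one slot of a multimorphism is singled out, we write it last and abbreviate the list of the other arguments to $Z$.

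The morphism $\DD\to\SSS$ is a \emph{left fibered multiderivator} \cite[\S1.3]{Hor15} if the following hold.
\begin{description}
\item[(Der1--2)] Both $\DD$ and $\SSS$ take binary coproducts to products, up to equivalence, and are non-empty on $\emptyset$. In both, isomorphisms are detected point-wise.
\item[(FDer0 left)] Each $\DD(I)\to\SSS(I)$ is an opfibration of multicategories, with push-forwards $f_\bullet$. All $\alpha^*$ preserve coCartesian multimorphisms.
\item[(FDer3 left)] Each $\alpha^*:\DD(J)_S\to\DD(I)_{\alpha^*S}$ has a left adjoint $\alpha_!$.
\item[(FDer4 left)] For $j\in J$, the base change $p_!S(\mu)_\bullet\iota^*\to j^*\alpha_!$ attached to $(\alpha/j)$ is invertible.
\item[(FDer5 left)] For an opfibration $\alpha$, the morphism $\alpha_!(\alpha^*f)_\bullet(\alpha^*Z,-)\to f_\bullet(Z,\alpha_!-)$ is invertible.
\end{description}
In the \emph{right} version, (FDer0 right) asks for fibrations of multicategories, with pull-backs $f^\bullet$ in each slot. Cartesian multimorphisms are to be preserved by $\alpha^*$, where for arity at least $2$ this is required only for opfibrations $\alpha$. The axioms (FDer3--4 right) are the duals of (FDer3--4 left). Finally, (FDer5 right) says that $f^\bullet(Z;\alpha_*-)\cong\alpha_*(\alpha^*f)^\bullet(\alpha^*Z;-)$, via the canonical map, for all $\alpha$.

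For $S\in\SSS(K)$, the \emph{fiber} $\DD_S$ is the pre-derivator $P\mapsto\DD(K\times P)_{\pr_1^*S}$. It inherits (Der1--2).

\emph{From now on all fibered multiderivators are assumed bifibered.} By (Der2), a multimorphism is then coCartesian if and only if it is so point-wise. Statements marked ``left'' concern the left case and involve only unary morphisms. Passing to $I\mapsto\DD(I^{\op})^{\op}$ turns each of them into a ``right'' statement.
\end{PAR}

\begin{DEF}
Let $q:P\to K$ be a functor and $Y\in\DD(K)$. A morphism $g:W\to q^*Y$ is {\bf $q$-universal} if, for all $Y'\in\DD(K)_{|Y|}$, the map
\[ \Hom_{\id}(Y,Y')\to\Hom_{|g|}(W,q^*Y'),\qquad y\mapsto q^*y\circ g, \]
is bijective.
\end{DEF}

Since $q^*$ preserves unary Cartesian morphisms, $\Hom_h(Y,Y')\to\Hom_{q^*h\circ|g|}(W,q^*Y')$ is then bijective for every $h:|Y|\to|Y'|$. Precomposition with a coCartesian morphism preserves and reflects universality.

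In these terms, (FDer3 left) says that each $f:|W|\to q^*T$ has a $q$-universal lift, namely $W\to f_\bullet W\to q^*q_!f_\bullet W$. Axiom (FDer4 left) says that if $g$ is $q$-universal, then for every $k\in K$ the morphism
\[ g_k:=Y(\mu)\circ\iota^*g:\ \iota^*W\to p^*k^*Y \]
on $(q/k)$ is $p$-universal. The converse follows by comparing $g$ with a universal lift of $|g|$ and using (Der2).

The next lemma is the usual base change; cf.\ \cite[\S1.2]{Gro13}. It does not use (FDer5).

\begin{LEMMA}[left]\label{BASECHANGE}
Let $g:W\to q^*Y$ be a morphism.
\begin{enumerate}
\item If $q$ is an opfibration, then $g$ is $q$-universal if and only if its restriction to each fiber of $q$ is $p$-universal. Hence universality is stable under pulling back $q$ along any $K'\to K$.
\item If $q=u\times\id:A\times Q\to B\times Q$, then $g$ is $q$-universal if and only if its restriction to each $A\times\{x\}$ is $u$-universal.
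\end{enumerate}
\end{LEMMA}
\begin{proof}
If a functor $r$ has a left adjoint $l$, then $r^*$ is left adjoint to $l^*$, and the counit is the identity on constant objects. So $r^*:\Hom(W,p^*V)\to\Hom(r^*W,p^*V)$ is bijective, in $\DD$ as well as in $\SSS$. Thus $r^*$ preserves and reflects $p$-universality. For 1, apply this to $g_k$ and the inclusion of the fiber over $k$ into $(q/k)$. For 2, apply it to $g_{(b,x)}$ and the inclusion $(u/b)\to(u/b)\times(Q/x)$ at $\id_x$.
\end{proof}

\begin{PAR}\label{AXIOMS}
Let $\Dia'\subset\Dia$ be diagram categories. Let $N:\Dia\to\Dia'$ be a 1-functor with a natural transformation $\pi:N\Rightarrow\id$. We often write $\pi$ for $\pi_I$. An object $X$ on $N(I)$ is \emph{$\pi$-Cartesian} if $X(m)$ is invertible whenever $\pi(m)$ is an identity. The axioms of \cite[2.3]{Hor17} are as follows.\footnote{There (N5) has a further clause on absolutely Cartesian objects, which we do not need.}
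\begin{description}
\item[(N1)] $(\pi_I/\pi_I)$ belongs to $\Dia'$.
\item[(N2)] $N$ preserves finite coproducts.
\item[(N3)] $\pi_I$ is surjective on objects and morphisms, and its fibers are connected.
\item[(N4 left)] For $\alpha:I\to J$ and $j\in J$, the pair $(N(\iota),\mu\pi)$ identifies $N(\alpha/j)$ with $(\alpha\pi_I/j)$.
\item[(N5 left)] Let $I$ have a final object $i$. For any pre-derivator on $\Dia'$ satisfying (Der1--2) there is $n$ over $i$ such that
$n^*:\Hom(X,p^*V)\to\Hom(n^*X,V)$
is bijective for all $V$ and all $\pi$-Cartesian $X$ on $N(I)$.
\end{description}
The axioms (N4--5 right) are dual. We fix such an $N$, a base $\SSS$ with domain $\Dia$ satisfying (Der1--2), and $\DD\to\SSS$ with domain $\Dia'$. These data are either all left or all right.

\emph{Push-forward along a multimorphism $\pi^*f$ preserves $\pi$-Cartesian objects.} Indeed, let $c:X_1,\dots,X_r\to X$ be coCartesian over $\pi^*f$ with $\pi$-Cartesian sources, and let $m:n\to n'$ lie over an identity. Then
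\[ X(m)\circ n^*c=n'^*c\circ(X_1(m),\dots,X_r(m)). \]
The right hand side and $n^*c$ are coCartesian over the same multimorphism, so $X(m)$ is invertible. Dually, unary pull-backs along $\pi^*f$ preserve $\pi$-Cartesian objects.
\end{PAR}

The only use of (N5) is in the following lemma.

\begin{LEMMA}[left]\label{FINAL}
Let $X\in\DD(N(I))_{\pi^*S}$ be $\pi$-Cartesian, let $n\in N(I)$ and put $i=\pi(n)$. If $g:\iota^*X\to p^*V$ is a $p$-universal morphism over $S(\mu)$ on $(\pi/i)$, then its component $n^*X\to V$ at $(n,\id_i)$ is invertible.
\end{LEMMA}
\begin{proof}
By (N4) we have $(\pi/i)=N(I/i)$, and $(n,\id_i)$ lies over the final object of $I/i$. Factor $g$ as a coCartesian morphism $\iota^*X\to X'$ followed by a vertical $g':X'\to p^*V$. The first factor is invertible at $(n,\id_i)$, where it lies over an identity. The object $X'$ is $\pi$-Cartesian by \ref{AXIOMS}, and $g'$ is $p$-universal. By (N5) for the fiber $\DD_{i^*S}$ and the Yoneda lemma, $g'$ is invertible at some object over the final one. By (N3) it is invertible at all of them.
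\end{proof}

Let $\Acyc$ be the diagram category of small categories with an identity-reflecting functor to a poset. It is self-dual and contains $\Pos$, $\Inv$ and $\Dir$.\footnote{The intermediate class $\Cat^\circ$ of \cite{Hor17} is larger. It contains the monoid $\mathbb N_0$, whose non-degenerate chains do not form a poset.}

\begin{PROP}\label{NERVES}
There are functors $\Cat\to\Inv$ and $\Acyc\to\Invpos$ satisfying the left axioms, also after enlarging the target. Dually, there are functors $\Cat\to\Dir$ and $\Acyc\to\Dirpos$ satisfying the right axioms.
\end{PROP}
\begin{proof}
In the first case, $N(I)$ is the category of chains $i_0\to\dots\to i_r$ in $I$ and inclusions of faces. In the second case we allow only chains of non-identity arrows. Their vertices are distinct, so they form a poset. A functor acts on such a chain by taking its image and deleting the identities. In both cases $\pi$ takes the last vertex.

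Length of chains gives the functor to $\mathbb N_0$, and the sum of the lengths does so on $(\pi/\pi)$. The latter is a poset if $N(I)$ is one. This proves (N1), and (N2) is clear. A morphism of $I$ is the image of the inclusion of its source into it, or of an identity. Each chain receives a map from its last vertex, lying over an identity. This gives (N3). A chain in $(\alpha/j)$ is a chain in $I$ together with a morphism $\alpha(i_r)\to j$, which gives (N4).

For (N5), let $n$ be the chain $(i)$, and let $\xi:N(I)\to N(I)$ append $i$ to a chain. In the second case, $\xi$ leaves a chain unchanged if it already ends in $i$. Inclusion of faces gives $\sigma:\id\Rightarrow\xi$ and $\kappa:np\Rightarrow\xi$. Both $\pi\kappa$ and $\pi\sigma_n$ are identities. So for $\pi$-Cartesian $X$ we have a natural morphism
\[ \rho_X=X(\kappa)^{-1}\circ X(\sigma):X\to p^*n^*X. \]
It is invertible at $n$, and it is the identity for constant $X$. By naturality, every $e:X\to p^*V$ equals $p^*n^*e\circ\rho_X$, so the map in (N5) is injective. It is surjective because $n^*(p^*v\circ\rho_X)=v\circ n^*\rho_X$.
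\end{proof}

\section{Transport on $\pi_I$-Cartesian objects}

\begin{PAR}\label{COCONES}
Fix $I\in\Dia$ and $S\in\SSS(I)$. Let $a:A\to N(I)$ be a functor in $\Dia'$ and put $u=\pi a$. For any $b:B\to N(I)$ in $\Dia'$, the category $(u/\pi b)$ is a pull-back of $(\pi/\pi)$, so it lies in $\Dia'$.

Let $W\in\DD(A)_{u^*S}$ and $Y\in\DD(N(I))_{\pi^*S}$. A \emph{cocone} $g:W\leadsto Y$ is a morphism $\pr_1^*W\to\pr_2^*Y$ on $(u/\pi)$ lying over $S(\mu)$. It is \emph{universal} if it is $\pr_2$-universal. By (FDer3 left), every $W$ has a universal cocone.

Given $x:K\to A$ and $y:K\to N(I)$ in $\Dia'$ and $\varphi:ux\Rightarrow\pi y$, pull back $g$ along the corresponding functor $K\to(u/\pi)$. The result is a morphism over $S(\varphi)$, denoted by
\[ g[x,\varphi,y]:x^*W\to y^*Y, \]
or by $g[\varphi]$ for short. It is compatible with restriction along any $K'\to K$. If $g$ is universal, then by Lemma~\ref{BASECHANGE} so is its pull-back to $(u/\pi b)$, for every $b$. For an object $n$ of $N(I)$ this pull-back is denoted by $g^n:\iota^*W\to p^*n^*Y$.

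When $a=\id$, we write $\delta:N(I)\to(\pi/\pi)$ for the diagonal.
\end{PAR}

\begin{PROP}[left]\label{THETA}
A $\pi$-Cartesian object $X$ over $\pi^*S$ has a universal cocone $\theta_X:X\leadsto X$ with $\delta^*\theta_X=\id$. Any cocone $g:X\leadsto Y$ is determined by $\delta^*g$.
\end{PROP}
\begin{proof}
Take a universal cocone $\theta:X\leadsto X'$. The component of $\delta^*\theta:X\to X'$ at $n$ is the component of $\theta^n$ at $(n,\id)$. It is invertible by Lemma~\ref{FINAL}. So we may arrange that $X'=X$ and $\delta^*\theta=\id$. Any $g$ is of the form $\pr_2^*y\circ\theta$, and restricting to the diagonal gives $y=\delta^*g$.
\end{proof}

In both the left and the right case, $\theta_X$ therefore exists, and \emph{cocones between $\pi$-Cartesian objects are equal as soon as they agree on the diagonal}. We call
\[ X[\varphi]:=\theta_X[x,\varphi,y]:x^*X\to y^*X \]
the {\bf transport} of $X$ along $\varphi:\pi x\Rightarrow\pi y$. By construction $X[x,\id,x]=\id$.

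\begin{LEMMA}\label{RULES}
For $\pi$-Cartesian objects, in both cases:
\begin{enumerate}
\item $(N(\alpha)^*X)[\varphi]=X[\alpha\varphi]$ for every functor $\alpha$ in $\Dia$ with target $I$.
\item $(\pi^*V)[\varphi]=V(\varphi)$ if $V\in\FF(I)$, where $\FF$ is $\DD$ or any pre-multiderivator over $\SSS$ extending $\DD$.
\item If $e:X_1,\dots,X_r\to Y$ lies over $\pi^*f$, where $r\ge0$, then
\[ Y[\varphi]\circ x^*e=y^*e\circ(X_1[\varphi],\dots,X_r[\varphi]). \]
\end{enumerate}
\end{LEMMA}
\begin{proof}
It suffices to treat $\varphi=\mu$. In 1 and 2, both sides are cocones that restrict to the identity on the diagonal.

For 3, let $c:X_1,\dots,X_r\to X$ be coCartesian over $\pi^*f$. Then $X$ is $\pi$-Cartesian and $\pr_1^*c$ is coCartesian. By naturality of $\mu$ in $\SSS$, the two sides lie over the same multimorphism. They are thus of the form $g\circ\pr_1^*c$ and $g'\circ\pr_1^*c$ for cocones $g,g':X\leadsto Y$. On the diagonal, $\delta^*g\circ c=e=\delta^*g'\circ c$. Hence $\delta^*g=\delta^*g'$, and so $g=g'$.
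\end{proof}

\begin{PROP}[left]\label{KEY}
If $g:W\leadsto Y$ is universal, then $Y$ is $\pi$-Cartesian and
\begin{equation}\label{eqkey}
Y[\psi]\circ g[\varphi]=g[\psi\varphi]
\end{equation}
for all $\varphi:ux\Rightarrow\pi y$ and $\psi:\pi y\Rightarrow\pi z$. In particular, taking $g=\theta_X$, we have $X[\psi]\circ X[\varphi]=X[\psi\varphi]$ for every $\pi$-Cartesian $X$.
\end{PROP}
\begin{proof}
If $m:n\to n'$ lies over an identity, then $g^n$ and $g^{n'}$ are universal morphisms on the same slice, and $p^*Y(m)\circ g^n=g^{n'}$. So $Y(m)$ is invertible.

Write $s,t$ for the projections of $(\pi/\pi)$, and $\mu:\pi s\Rightarrow\pi t$ for its 2-cell. The category $(u/\pi s)$ carries two composable 2-cells: its own, which we call $\lambda$, and $\mu\pr_2$. Every pair $(\varphi,\psi)$ is a restriction of this pair. Since $g[\lambda]$ is $\pr_2$-universal, there is a morphism $\tau:s^*Y\to t^*Y$ over $S(\mu)$ with
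\[ \pr_2^*\tau\circ g[\lambda]=g[\mu\pr_2\circ\lambda]. \]
Pulling this equation back along $\delta$ gives $\pr_2^*\delta^*\tau\circ g=g$, so $\delta^*\tau=\id$. Hence $\tau=\theta_Y$, and the displayed equation is \eqref{eqkey}.
\end{proof}

\begin{PAR}\label{DEFE}
We now define $\EE=\DD^N$. An object of $\EE(I)$ is a pair $(S,X)$ with $S\in\SSS(I)$ and $X$ a $\pi$-Cartesian object of $\DD(N(I))$ over $\pi^*S$. A multimorphism is a pair $(f,e)$ with $e$ over $\pi^*f$. We usually omit the first component. For functors $\alpha,\beta$ and $\nu:\alpha\Rightarrow\beta$ put
\[ \alpha^*X:=N(\alpha)^*X,\qquad X(\nu):=X[N(\alpha),\nu\pi,N(\beta)]. \]

By Lemma~\ref{RULES}, 3, the morphisms $X(\nu)$ are natural for all multimorphisms. They respect identities, and they respect composition by Proposition~\ref{KEY}. They respect whiskering on one side because transport commutes with restriction, and on the other side by Lemma~\ref{RULES}, 1. So $\EE$ is a pre-multiderivator over $\SSS$ with domain $\Dia$. It is bifibered by \ref{AXIOMS}, its coCartesian multimorphisms and unary Cartesian morphisms being those of $\DD$.

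The construction is functorial in $\DD$. Indeed, a strict or pseudo-natural morphism $\Phi$ over $\SSS$ preserves $\pi$-Cartesian objects, and it carries $\theta_X$ to $\theta_{\Phi X}$ by uniqueness. Equivalences induce equivalences.

Finally, let $\FF$ be $\DD$ itself or a pre-multiderivator over $\SSS$ extending $\DD$ to $\Dia$. By Lemma~\ref{RULES}, 2, the functors $\pi_I^*$ form a strict morphism
\[ \pi^*:\FF\to\DD^N \]
over $\SSS$, defined on the domain of $\FF$.
\end{PAR}

\begin{PROP}\label{DESCENT}
In the left (resp.\ right) case, if $\FF$ is a left (resp.\ right) fibered multiderivator, then $\pi^*:\FF\to\DD^N$ is an equivalence.
\end{PROP}
\begin{proof}
Since $\pi^*$ preserves coCartesian multimorphisms, it suffices to treat the fibers over $S\in\SSS(I)$. By duality we may assume that we are in the left case. Let $\eta:X\to\pi^*\pi_!X$ be the unit, with $X$ a $\pi$-Cartesian object. For $n$ over $i$, the morphism $n^*\eta$ is the component at $(n,\id_i)$ of the $p$-universal morphism $\eta_i$. So $\eta$ is invertible by Lemma~\ref{FINAL}. By a triangle identity, $\pi^*$ inverts the counit. The counit is therefore invertible, because $\pi$ is surjective on objects.
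\end{proof}

In particular $\pi^*:\DD(\cdot)\to\EE(\cdot)$ is an equivalence. Under it, the functor $p^*:\EE(\cdot)\to\EE(I)$ becomes the constant diagram functor of $\DD$ for $N(I)$.

\begin{PROP}[left]\label{KAN}
Let $\alpha:I\to J$ be in $\Dia$, let $S\in\SSS(J)$, and let $W$ be any object of $\DD(N(I))$ over $\pi^*\alpha^*S$. There are $Y\in\EE(J)_S$ and a vertical morphism $\eta:W\to\alpha^*Y$ with the following properties.
\begin{enumerate}
\item For $Y'\in\EE(J)_S$, composition with $\eta$ is a bijection $\Hom_{\id}(Y,Y')\to\Hom_{\id}(W,\alpha^*Y')$.
\item For $j\in J$ and $V\in\EE(\cdot)_{j^*S}$, composition with $\eta_j:=Y(\mu)\circ N(\iota)^*\eta$ is a bijection
\[ \Hom_{\id}(j^*Y,V)\to\Hom_{|\eta_j|}(N(\iota)^*W,p^*V). \]
\end{enumerate}
\end{PROP}
\begin{proof}
Apply \ref{COCONES} to $a=N(\alpha)$, so that $u=\alpha\pi_I$. Choose a universal cocone $g:W\leadsto Y$ and put $\eta=g[\id,\id,a]$. By Proposition~\ref{KEY}, $Y$ is $\pi$-Cartesian.

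1. For a vertical $e:W\to a^*Y'$, consider the cocone
\[ \hat e=Y'[a\pr_1,\mu,\pr_2]\circ\pr_1^*e:\ W\leadsto Y'. \]
We have $\hat e[\id,\id,a]=e$, and $\hat\eta=g$ by \eqref{eqkey}. If $e=a^*y\circ\eta$, then Lemma~\ref{RULES}, 3 gives $\hat e=\pr_2^*y\circ g$. Conversely, this equation implies $e=a^*y\circ\eta$ by applying $[\id,\id,a]$. Since $g$ is universal, it has exactly one solution $y$.

2. Choose $n\in N(J)$ over $j$. The transport $Y[N(j),\id,np]$ is an isomorphism $\varepsilon:j^*Y\to\pi^*n^*Y$ in $\EE(\cdot)$, its inverse being the transport in the other direction. Using \eqref{eqkey} twice, we get
\[ p^*\varepsilon\circ\eta_j=g[N(\iota),\mu\pi,np]. \]
Under (N4), the right hand side is $g^n$, which is $p$-universal in $\DD$. This is the assertion, in view of the equivalence $\DD(\cdot)\cong\EE(\cdot)$.
\end{proof}

\section{The enlargement}

\begin{SATZ}\label{MAIN}
Let $N:\Dia\to\Dia'$ satisfy (N1--3) and (N4--5 left) (resp.\ (N4--5 right)). Let $\DD\to\SSS$ be a bifibered left (resp.\ right) fibered multiderivator with domain $\Dia'$, where $\SSS$ has domain $\Dia$.
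\begin{enumerate}
\item $\EE=\DD^N$ is a bifibered left (resp.\ right) fibered multiderivator with domain $\Dia$.
\item $\pi^*$ is an equivalence from $\DD$ to the restriction of $\EE$ to $\Dia'$. Every enlargement of $\DD$ with the properties in 1 is equivalent to $\EE$ over $\SSS$.
\item If $\Posf\subset\Dia'$ and the fibers of $\DD$ are right (resp.\ left) derivators with domain $\Posf$, then the same is true of the fibers of $\EE$.
\end{enumerate}
\end{SATZ}
\begin{proof}
1. We saw in \ref{DEFE} that $\EE$ is a bifibered pre-multiderivator over $\SSS$.

(Der1) follows from (N2) and (Der1) for $\DD$ and $\SSS$, because $\EE(I)$ is a pull-back of an isofibration.

(Der2) Let $(f,e)$ be point-wise invertible. Then $f$ is invertible, and $e$ is invertible at some object of each fiber of $\pi$. These fibers are connected, and the source and target of $e$ are $\pi$-Cartesian. So $e$ is invertible at every object, and hence invertible.

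(FDer3--4) are the two parts of Proposition~\ref{KAN}, or of its dual, for $\pi$-Cartesian $W$.

(FDer5 left), in the left case. Let $\alpha:I\to J$ be an opfibration and let $\eta:W\to\alpha^*Y$ be vertical and $\alpha$-universal in $\EE$. We must show that
\[ (\alpha^*f)_\bullet(\alpha^*Z,\eta):\ (\alpha^*f)_\bullet(\alpha^*Z,W)\to\alpha^*f_\bullet(Z,Y) \]
is $\alpha$-universal. By Lemma~\ref{BASECHANGE} for $\EE$ and (FDer0 left), we may assume $J=\cdot$. We may then take $Z$ and $Y$ in $\DD(\cdot)$. Now universality for $I\to\cdot$ in $\EE$ is the same as universality for $N(I)\to\cdot$ in $\DD$, and the push-forwards agree. So the claim is (FDer5 left) for $\DD$.

In the right case, (FDer0 right) is Lemma~\ref{RIGHT} below. Then (FDer5 right) is obtained from the isomorphism $\alpha^*f_\bullet(Z,-)\cong(\alpha^*f)_\bullet(\alpha^*Z,\alpha^*-)$ by passing to right adjoints.

2. The first assertion is Proposition~\ref{DESCENT} for $\FF=\DD$. For another enlargement $\FF$, the same proposition and \ref{DEFE} give $\FF\cong(\FF|_{\Dia'})^N\cong\DD^N$.

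3. We treat the left case. Let $S\in\SSS(K)$ with $K\in\Dia$. By 2, the fiber $\EE_{\pi^*S}$ is equivalent on $\Posf$ to $\DD_{\pi^*S}$, so it is a right derivator there. For $P\in\Posf$ consider the adjunction
\[ (\pi_K\times\id)_!:\ \EE_{\pi^*S}(P)\rightleftarrows\EE_S(P)\ :(\pi_K\times\id)^*. \]
By Lemma~\ref{BASECHANGE}, 2, the left adjoint commutes with all restrictions $\beta^*$ in the variable $P$. The counit is invertible for $P=\cdot$ by Proposition~\ref{DESCENT} for $\FF=\EE$. By (Der2) it is invertible for all $P$.

Thus $\EE_S(P)$ is a reflective subcategory of $\EE_{\pi^*S}(P)$, and $\beta^*$ preserves the morphisms inverted by the reflector. By adjunction, $\beta_*$ preserves the objects that are local for these morphisms, which are the objects of the subcategory. So right Kan extensions restrict to $\EE_S$, together with Kan's formula.
\end{proof}

The right case relied on the following lemma, whose proof uses only Section~3.

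\begin{LEMMA}\label{RIGHT}
In the right case, $\EE\to\SSS$ satisfies (FDer0 right) in all arities.
\end{LEMMA}
\begin{proof}
Let $f$ be a multimorphism of $\SSS(J)$ with a chosen slot. Let $Z$ and $X$ be objects of $\EE(J)$ over its other sources and over its target. Take a Cartesian multimorphism $c':Z,H'\to X$ over $\pi^*f$ in $\DD(N(J))$. The dual of Proposition~\ref{KAN}, for $\alpha=\id$, gives a coreflection $\varepsilon:H\to H'$ with $H\in\EE(J)$. The composite $c=c'\circ\varepsilon:Z,H\to X$ exhibits $H$ as the value at $X$ of a right adjoint to $f_\bullet(Z,-)$. Since $\EE(J)\to\SSS(J)$ is an opfibration, $c$ is Cartesian. So we have a fibration of multicategories.

For $j\in J$ consider the multimorphism
\[ c_j:=\iota^*c\circ H(\mu):\ \iota^*Z,\,p^*j^*H\to\iota^*X \]
in $\EE(j/J)$. For $V\in\EE(\cdot)$ over $|j^*H|$, composition with $c_j$ is a bijection
\begin{equation}\label{eqpoint}
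\Hom_{\id}(V,j^*H)\to\Hom_{|c_j|}(\iota^*Z,p^*V;\iota^*X).
\end{equation}
To see this, write $c_j=N(\iota)^*c'\circ\varepsilon_j$. By (N4 right), $N(\iota)$ is the opfibration $(j/\pi)\to N(J)$, so $N(\iota)^*c'$ is Cartesian in $\DD$. The dual of Proposition~\ref{KAN}, 2 for $\varepsilon_j$ now gives \eqref{eqpoint}.

Let $\alpha:I\to J$ be an opfibration. Write $\alpha^*c=d\circ w$ with $d$ Cartesian and $w$ vertical. We must show that $i^*w$ is invertible for each $i\in I$. Put $j=\alpha(i)$, and let $\rho:i/I\to j/J$ be induced by $\alpha$. Then
\[ \rho^*c_j=d_i\circ p^*i^*w. \]
Choosing coCartesian lifts gives a left adjoint $\lambda$ of $\rho$ whose unit is an identity. So $\lambda^*\rho^*=\id$. Moreover, naturality of the counit gives $\rho^*\lambda^*e=e$ for each multimorphism $e$ between objects in the image of $\rho^*$. Hence $\rho^*$ is bijective on multimorphisms, in $\EE$ and in $\SSS$. Comparing \eqref{eqpoint} for $c$ and for $d$, we see that $i^*w$ induces a bijection on $\Hom_{\id}(V,-)$ for all $V$. So it is invertible.
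\end{proof}

\begin{PAR}\label{FACTS}
Let $\mathcal D\to\mathcal S$ be a bifibration of multi-model categories \cite[Definition~4.1.3]{Hor15}. Thus it is a bifibration of multicategories with model structures on the fibers, such that push-forwards and pull-backs form Quillen adjunctions in several variables and the unit axiom holds. Put
\[ \SSS(I)=\Fun(I,\mathcal S),\qquad\DD(I)=\Fun(I,\mathcal D)[\mathcal W_I^{-1}], \]
where $\mathcal W_I$ consists of the vertical point-wise weak equivalences. The functor $\Fun(I,\mathcal D)\to\SSS(I)$ is bifibered, with push-forwards and unary pull-backs computed point-wise. We use the following results of \cite{Hor15}.
\begin{description}
\item[(M1)] $\DD\to\SSS$ is a bifibered left fibered multiderivator on $\Inv$, and a bifibered right one on $\Dir$ (Theorem~4.1.5).
\item[(M2)] For $A\in\Inv$ and $S\in\SSS(A)$, the category $\Fun(A,\mathcal D)_S$ has a Reedy model structure with homotopy category $\DD(A)_S$. Weak equivalences and fibrations are point-wise. An object is cofibrant if and only if its latching maps are cofibrations, and it is then point-wise cofibrant. The dual holds for $\Dir$ (4.1.18--4.1.29).
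\item[(M3)] Push-forwards and pull-backs in $\DD(\cdot)$ are the derived ones. That is, a coCartesian multimorphism of $\mathcal D$ with cofibrant sources, of arity $r\ge0$, stays coCartesian in $\DD(\cdot)$. Dually, a unary Cartesian morphism with fibrant target stays Cartesian (Proposition~4.1.9 and its proof).
\end{description}
\end{PAR}

\begin{SATZ}\label{MODEL}
In the situation of \ref{FACTS}, $\DD\to\SSS$ is a left and right fibered multiderivator with domain $\Cat$, and each $\DD(I)$ is locally small.
\end{SATZ}
\begin{proof}
Let $\EE$ be the enlargement of either $\DD|_{\Inv}$ or $\DD|_{\Dir}$, formed with the functors of Proposition~\ref{NERVES}. Its values are locally small by (M2). By Theorem~\ref{MAIN} it suffices to show, in both cases, that the morphism $\pi^*:\DD\to\EE$ of \ref{DEFE} is an equivalence.

Fix $I$ and put $\mathcal C=\Fun(I,\mathcal D)$. Let $\mathcal E$ be the multicategory with the objects of $\mathcal C$ and with the multimorphisms between their images in $\EE(I)$. Let $F:\mathcal C\to\mathcal E$ be induced by $\pi^*$. By Proposition~\ref{FIBERWISE} below, $\mathcal E$ is equivalent to $\EE(I)$ over $\SSS(I)$, and $\mathcal E_S=\mathcal C_S[\mathcal W_I^{-1}]$. The left version of that proposition also provides replacements $q:QX\to X$, which we use in both cases. By (M3), $F$ preserves coCartesian multimorphisms with point-wise cofibrant sources. It remains to show that $F$ has the universal property of the localization.

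Let $G$ be a multifunctor on $\mathcal C$ that inverts $\mathcal W_I$. It extends uniquely to a functor $\bar G$ on each $\mathcal E_S$. Given $\xi:X_1,\dots,X_r\to Y$ in $\mathcal E$, choose a coCartesian $c$ in $\mathcal C$ over $|\xi|$ with sources $QX_1,\dots,QX_r$. Then $\xi\circ(Fq,\dots,Fq)=v\circ Fc$ for a unique vertical $v$. We are forced to put
\[ \bar G\xi=\bar Gv\circ Gc\circ((Gq)^{-1},\dots,(Gq)^{-1}). \]
This is independent of $c$, extends the definition on the fibers, and satisfies $\bar GF=G$. It respects postcomposition with vertical morphisms.

It also respects precomposition with $Fx$, for a vertical $x:X_k'\to X_k$ in $\mathcal C$. Indeed, lift $x$ to $x':QX_k'\to QX_k$. Then $c\circ_kx'=y\circ c'$ in $\mathcal C$, with $c'$ coCartesian and $y$ vertical. Hence
\[ \bar G(\xi\circ_kFx)=\bar Gv\circ Gy\circ Gc'\circ((Gq)^{-1},\dots,(Gq)^{-1})=\bar G\xi\circ_kGx. \]
The $Fx$ and the inverses of the weak equivalences generate the fibers of $\mathcal E$. So $\bar G$ respects precomposition with all vertical morphisms.

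Finally, consider a composite $\zeta\circ_k\xi$. By what we have shown, we may assume that $\xi=Fc$ with $c$ coCartesian, and that all sources of $\zeta\circ_k\xi$ are point-wise cofibrant. Let $d$ be coCartesian in $\mathcal C$ over $|\zeta|$, with the same sources as $\zeta$. Both $Fc$ and $F(d\circ_kc)$ are coCartesian, so $Fd$ is coCartesian. Thus $\zeta=w\circ Fd$ with $w$ vertical, and
\[ \bar G(\zeta\circ_k\xi)=\bar Gw\circ G(d\circ_kc)=\bar G\zeta\circ_k\bar G\xi.\qedhere \]
\end{proof}

\begin{PROP}[left]\label{FIBERWISE}
Let $I\in\Cat$ and $S\in\SSS(I)$, and put $\mathcal C_S=\Fun(I,\mathcal D)_S$.
\begin{enumerate}
\item One can choose weak equivalences $q:QY\to Y$ in $\mathcal C_S$, with $QY$ point-wise cofibrant, such that every morphism $Y\to Y'$ lifts to $QY\to QY'$.
\item $\pi^*:\mathcal C_S[\mathcal W_I^{-1}]\to\DD(N(I))^{\pi\cart}_{\pi^*S}$ is an equivalence.
\end{enumerate}
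\end{PROP}
\begin{proof}
The underived functor $\pi^*:\mathcal C_S\to\Fun(N(I),\mathcal D)_{\pi^*S}$ has a left adjoint $L$, given by
\[ (LX)(i)=\colim_{(\pi/i)}S(\mu)_\bullet\,\iota^*X. \]
The functor $\iota$ induces isomorphisms of slices, so $\iota^*$ preserves latching maps and cofibrant objects. The functors $S(\mu)_\bullet$ and $\colim$ are left Quillen, because their right adjoints are computed point-wise. So $L$ takes cofibrant objects to point-wise cofibrant ones, and it preserves weak equivalences between cofibrant objects. It therefore induces a functor $\bar L:\DD(N(I))_{\pi^*S}\to\mathcal C_S[\mathcal W_I^{-1}]$.

Let $X$ be cofibrant, and consider the colimit cocone
\[ \iota^*X\to S(\mu)_\bullet\iota^*X\to p^*(LX)(i). \]
In $\DD$, the first arrow is coCartesian by (M3), and the second is the unit of a derived adjunction. So the composite is $p$-universal. If $X$ is also $\pi$-Cartesian, Lemma~\ref{FINAL} shows that the unit $X\to\pi^*LX$ is a weak equivalence. Hence $\pi^*\bar L\cong\id$ on $\pi$-Cartesian objects.

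For $Y\in\mathcal C_S$ choose a trivial fibration $X\to\pi^*Y$ with $X$ cofibrant, and let $q:QY=LX\to Y$ be its adjoint. The trivial fibration is the composite of the unit with $\pi^*q$. So $\pi^*q$ is a weak equivalence, and hence so is $q$. Morphisms $Y\to Y'$ lift along the trivial fibrations, and applying $L$ proves 1. These lifts also show that $q$ is a natural isomorphism $\bar L\pi^*\cong\id$, which proves 2.
\end{proof}

\begin{PROP}\label{LEFTRIGHT}
Let $N,\widetilde N:\Dia\to\Dia'$ satisfy the left and the right axioms, respectively. Let $\DD\to\SSS$ be a left and right fibered multiderivator with domain $\Dia'$. Then $\DD^N$ and $\DD^{\widetilde N}$ are equivalent over $\SSS$, and so both are left and right fibered multiderivators.
\end{PROP}
\begin{proof}
Consider a morphism between two left, or two right, fibered multiderivators on $\Dia$. If it is an equivalence on $\Dia'$, then it is an equivalence, by Proposition~\ref{DESCENT} and the functoriality in \ref{DEFE}.

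Put $\FF_0=\DD^N$. Define $\FF_{k+1}$ by restricting $\FF_k$ to $\Dia'$ and enlarging again, alternately with $\widetilde N$ and with $N$. By \ref{DEFE} we get morphisms
\[ \FF_0\to\FF_1\to\FF_2\to\FF_3, \]
all of which are equivalences on $\Dia'$. Since $\FF_0,\FF_2$ are left and $\FF_1,\FF_3$ are right, the composites $\FF_0\to\FF_2$ and $\FF_1\to\FF_3$ are equivalences. By the two-out-of-six property, $\FF_0\to\FF_1\cong\DD^{\widetilde N}$ is an equivalence.
\end{proof}

\end{document}
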